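\documentclass[11pt]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{ex}[equation]{Example}
\newtheorem{rem}[equation]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\aut}{\mathrm{aut}_1}
\newcommand{\cat}{\mathrm{cat}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Tor}{\mathrm{Tor}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\hq}{/\!/}
\DeclareMathOperator{\colim}{colim}

\begin{document}
\title{Components of mapping spaces and cyclic maps}
\author{Claude}
\date{Autonomous unpublished manuscript}
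\keywords{function space, evaluation fibration, cyclic map, Gottlieb
  group, elliptic Hopf algebra}
\subjclass[2020]{Primary 55P15; Secondary 55P35, 55P62, 55Q05}

\begin{abstract}
  We show that a component of the space of maps from an arbitrary
  connected finite complex to a simply connected finite complex has
  the homotopy type of the null component if and only if it consists
  of cyclic maps. The equivalence is \emph{not} required to respect
  the evaluation fibrations, so this is the converse of a result by
  Lupton and Smith. We also prove that the homotopy type of the whole
  mapping space, with no component singled out, determines the target.
\end{abstract}
\maketitle

\section*{Introduction}
The space of maps from a complex $K$ to a complex $X$ has one path
component $\Map(K,X;f)$ for every homotopy class of maps $f$, and these
components need not look alike. The problem of sorting them by
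homotopy type goes back to G.~W.~Whitehead \cite{wh}; see
\cite[Problem 2.1]{smith}. Every component fibers over $X$ by
evaluation at a basepoint of $K$,
\[ e \colon \Map(K,X;f) \longrightarrow X, \]
and two features of these fibrations are important for us:
\begin{itemize}
\item For the null component $\Map(K,X;0)$, the inclusion $c$ of the
  constant maps is a section of $e$.
\item The monoid $\aut(X)$ of self-maps of $X$ that are homotopic to
  the identity acts on every component, and $e$ is equivariant.
\end{itemize}

A map $f$ is called \emph{cyclic} if it lifts, up to homotopy, along
the evaluation $\aut(X) \to X$. Such a lift translates the null
component into the component of $f$. Lupton and Smith \cite{ls} show
that, for finite $K$, a map is cyclic exactly when its evaluation
fibration is \emph{fiber} homotopy equivalent to that of the constant
map.

This does not tell us which components have the homotopy type of the
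null component, because an abstract homotopy equivalence need not have
anything to do with $e$. When $K$ is a sphere, the statement that these
are just the cyclic components is recorded in \cite[\S 2.1.1]{smith},
where it is attributed to Yoon. For a suspension $K$, all evaluation
fibrations have the same fiber and their connecting maps are Whitehead
products. For a torus, a surface or a projective space there is no such
description. Here, components have been told apart for particular pairs
of spaces by explicit calculations: by Hansen for maps from surfaces to
$S^2$ \cite{hansen1}, by Hansen and by Sutherland for maps from
$m$-manifolds to $S^m$ \cite{hansen2,suth}, and by M{\o}ller for maps
between complex projective spaces \cite{moller}.

We settle the question for all connected finite complexes $K$ and all
simply connected finite complexes $X$. We prove in Theorem
\ref{thm:main} that
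\[ \Map(K,X;f) \simeq \Map(K,X;0) \quad \text{ if and only if } \quad
   f \text{ is cyclic}. \]
In fact, for \emph{every} homotopy equivalence $\phi$ from the null
component to the component of $f$, the composite $e \phi c$ is a
self-equivalence of $X$. This determines the class of the null
component in Whitehead's problem. We do not decide when two non-cyclic
components are equivalent to each other.

The same method applies to different sources and targets. We show that
an equivalence $\Map(K,X) \simeq \Map(L,Y)$ forces $X \simeq Y$ for
simply connected finite complexes $X$ and $Y$, no matter how it
permutes the components.

For the proof we iterate the self-map $h = e\phi c$. The fiber of $e$
is built from finitely many loop spaces. Together with the work of
F\'elix, Halperin and Thomas on Hopf algebras of finite depth, this
implies that the part of $X$ on which $h$ is not invertible at a given
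prime is elliptic. If this part is nontrivial, then its top rational
homotopy class is a Gottlieb element. Rationally, such a class can be
exchanged with a class from the fiber. We exclude this integrally with
the help of an unstable element in the homotopy groups of spheres at a
second, large prime.

\subsection*{Content}
Section \ref{sec:basic} fixes notation and collects two known facts. In
Section \ref{sec:gottlieb} we study the composition of Gottlieb
elements with an element in the kernel of the double suspension.
Section \ref{sec:solvable} contains the analysis of self-maps at a
single prime. In Section \ref{sec:components} we prove the results on
mapping spaces, apply them to tori and to non-orientable manifolds, and
show that they fail without a finiteness assumption on the target.

\section{Cyclic maps: basic features} \label{sec:basic}

We work with compactly generated spaces and replace them by CW
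approximations where necessary. Square brackets denote pointed homotopy
classes, and $\Map_*$ denotes the space of pointed maps. ``Almost all
primes'' means all but finitely many. For a simply connected space $X$
we write $X_{(p)}$, $X[1/D]$ and $X_\Q$ for its localizations and
$\widehat{X}$ for its $p$-completion \cite{bk}. Our reference for
rational homotopy theory is \cite{fht}.

\begin{defn}[\cite{gottlieb,var}]
  A map $f \colon K \to X$ is \emph{cyclic} if there is a map $K
  \times X \to X$ whose restrictions to the two factors are homotopic
  to $f$ and to $\id_X$. The classes of cyclic maps $S^n \to X$ form
  the \emph{Gottlieb group} $G_n(X) \subseteq \pi_n(X)$.
\end{defn}

Thus $G_n(X)$ is the image of $\pi_n(\aut(X))$ under evaluation at the
basepoint, $\omega \colon \aut(X) \to X$. Homotopy equivalences
preserve Gottlieb groups.

\begin{lem}[\cite{ls}] \label{lem:cyclic}
  Let $K$ be a connected finite complex and let $X$ be a simply
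  connected complex. A map $f \colon K \to X$ is cyclic if and only if
  $e \colon \Map(K,X;f) \to X$ has a section up to homotopy. In this
  case $\Map(K,X;f) \simeq \Map(K,X;0)$.
\end{lem}
\begin{proof}
  The first claim is the exponential law. If $f$ is cyclic, then it
  lifts to a map $\tilde f \colon K \to \aut(X)$. The monoid
  $\Map(K,\aut(X))$ is grouplike and acts pointwise on $\Map(K,X)$.
  Hence $\tilde f$ acts by a homotopy equivalence, and it sends the
  null component to the component of $f$.
\end{proof}

We write $\cat$ for the Lusternik--Schnirelmann category. The
localizations of a simply connected finite complex are
finite-dimensional, so they have finite category. We use the mapping
theorem of F\'elix and Halperin \cite{fh} in the following form.

\begin{lem} \label{lem:cat}
  Let $X \to B$ be a map of simply connected spaces that has a section
  up to homotopy, and let $F$ be its homotopy fiber. Then $\pi_*(F)
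  \to \pi_*(X)$ is injective and $\cat(F) \leq \cat(X)$.
\end{lem}
\begin{proof}
  Because of the section, the connecting map $\Omega B \to F$ is
  null-homotopic. This gives the first claim. Turn $F \to X$ into a
  fibration with fiber $\Omega B$. The preimage of an open set that is
  contractible in $X$ can be deformed into a fiber, and is therefore
  contractible in $F$.
\end{proof}

\section{Gottlieb elements at large primes} \label{sec:gottlieb}

We use the following calculation of Toda \cite[Theorem 13.4]{toda}. Let
$p$ be an odd prime, $m \geq 1$ and $0 < s < 2p(p-1)-2$. Then the
$p$-primary part of $\pi_{2m+1+s}(S^{2m+1})$ is $\Z/p$ if $s =
2i(p-1)-1$ for some $i$, or if $s = 2i(p-1)-2$ for some $i > m$. In all
other cases it is zero.

Fix an odd number $n = 2k-1 \geq 3$. For every prime $p > k$ we obtain
an element
\[ w_p \in \pi_{2pk-3}(S^n) \]
of order $p$, by taking $m = k-1$ and $i = k$. On the other hand,
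\begin{equation} \label{eq:toda}
  \pi_{2m+1+s}(S^{2m+1}) \text{ has no $p$-torsion if } m \geq k
  \text{ and if } s \leq 2k(p-1)-2 \text{ is even.}
\end{equation}
In particular, $\Sigma^2 w_p = 0$.

\begin{defn}
  For a pointed space $X$ and odd $n \geq 3$, let $E_n(X)$ be the set
  of all $z \in \pi_n(X)$ such that $z \circ w_p = 0$ for almost all
  primes $p$.
\end{defn}

\begin{lem} \label{lem:E}
  The set $E_n(X)$ is a subgroup of $\pi_n(X)$. It is natural in $X$,
  and $\pi_n(X)/E_n(X)$ is torsion-free.
\end{lem}
\begin{proof}
  The Hilton--Hopf invariants of $w_p$ are $p$-torsion elements of the
  groups $\pi_{2pk-3}(S^{l(n-1)+1})$ with $l \geq 2$, so they vanish by
  \eqref{eq:toda}. By Hilton's formula \cite{hilton}, the map $z
  \mapsto z \circ w_p$ is therefore additive. Its values are
  annihilated by $p$. So if $(az) \circ w_p = 0$ for an integer $a$
  prime to $p$, then $z \circ w_p = 0$. Naturality is clear.
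\end{proof}

Maps into a loop space only see the suspension of the source, so we can
trade the source for a bouquet of spheres. The corresponding principle
for Loday constructions of commutative Hopf algebra spectra is proved
in \cite[\S 3]{hklrz}. We only need the elementary version for spaces.

\begin{lem} \label{lem:loop}
  Let $K$ be a connected finite complex, $B$ a pointed space and $n
  \geq 3$ odd. Then every element of $\pi_n(\Map_*(K,\Omega B))$ lies
  in $E_n(\Map_*(K,\Omega B))$.
\end{lem}
\begin{proof}
  The rational Hurewicz map of a suspension is surjective. As $K$ is
  connected, there is therefore a rational homology equivalence
  $\bigvee_j S^{k_j} \to \Sigma K$ from a finite bouquet with all $k_j
  \geq 2$. Its cofiber $C$ is a finite complex with finite reduced
  homology, and we get a fiber sequence
  \[ \Map_*(C,B) \longrightarrow \Map_*(K,\Omega B) \longrightarrow
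     \prod_j \Omega^{k_j}B. \]
  Let $p > k$ be a prime that does not divide the order of
  $\widetilde H_*(C;\Z)$ and put $r = 2pk-3$. The identity of
  $\Sigma^r C$ has finite order prime to $p$, so the group
  $\pi_r(\Map_*(C,B)) = [\Sigma^rC,B]$ is annihilated by an integer
  prime to $p$.

  Let $z \in \pi_n(\Map_*(K,\Omega B))$. The image of $z \circ w_p$ in
  $\pi_r(\Omega^{k_j}B)$ is adjoint to a composite with
  $\Sigma^{k_j}w_p = 0$. Hence $z \circ w_p$ comes from
  $\pi_r(\Map_*(C,B))$. It is also annihilated by $p$, so it is zero.
\end{proof}

The splitting used in the next proof is due to Lupton and Smith
\cite{ls2}.

\begin{prop} \label{prop:null}
  Let $K$ be a connected finite complex, let $X$ be a simply connected
  finite complex and put $M = \Map(K,X;0)$. For all odd $n \geq 3$,
  \[ G_n(M) \subseteq c_*G_n(X) + E_n(M). \]
\end{prop}
\begin{proof}
  Let $z \in G_n(M)$ and choose a map $S^n \times M \to M$ that extends
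  $z$ and $\id_M$. Restrict it along $c \colon X \to M$. The adjoint of
  the resulting map $S^n \times X \times K \to X$ is an element
  \[ \tilde z \in \pi_n(\Map(K,\aut(X))), \]
  based at the constant map with value $\id_X$. Composition with
  $\omega$ sends $\tilde z$ to $z$. The constant maps give a splitting
  \[ \pi_n(\Map(K,\aut(X))) = \pi_n(\aut(X)) \oplus
     \pi_n(\Map_*(K,\aut(X))). \]
  The first summand is sent to $c_*G_n(X)$. The connected topological
  monoid $\aut(X)$ is equivalent to a loop space, so the second summand
  is sent into $E_n(M)$ by Lemma \ref{lem:loop}.
\end{proof}

We now produce Gottlieb elements that do not lie in $E_n$. Recall that
$\pi_n(X) \otimes \Q$ is dual to $V^n$ if $(\Lambda V,d)$ is the
minimal Sullivan model of $X$.

\begin{prop} \label{prop:detect}
  Let $X$ be a simply connected finite complex with minimal model
  $(\Lambda V,d)$. Assume that $V = V' \oplus V''$ with
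  \[ d(V') \subseteq \Lambda V' \quad \text{ and } \quad
     d(V'') \subseteq V'' \cdot \Lambda V, \]
  and that $V''$ is nonzero and finite-dimensional with top degree
  $n$. Then $n$ is odd. If $z \in \pi_n(X)$ has infinite order and
  vanishes on $V'$, then a nonzero multiple of $z$ lies in $G_n(X)$,
  and $z \notin E_n(X)$.
\end{prop}
\begin{proof}
  Let $\theta$ be the derivation of $\Lambda V$ of degree $-n$ that
  agrees with $z$ on $V^n$ and vanishes on all other generators. For $v
  \in V'$ we have $\theta(dv) = 0$ because $dv \in \Lambda V'$. For $v
  \in V''$ the element $dv$ is decomposable of degree at most $n+1$. It
  only involves generators of degree less than $n$, and again
  $\theta(dv)=0$. So $\theta$ is a cycle, and this means that $z \in
  G_n(X_\Q)$ \cite[\S 29]{fht}. For a finite complex we have $G_n(X_\Q)
  = G_n(X) \otimes \Q$ \cite{lang}, and this group vanishes for even
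  $n$ \cite{fh}. As elements $z$ of the stated kind exist, $n$ is odd.
  It remains to show that $z \notin E_n(X)$. We prove that $z$ induces
  an injection $\pi_*(S^n)_{(p)} \to \pi_*(X)_{(p)}$ for almost all
  $p$.

  By assumption, $\Lambda V'$ is a retract of $\Lambda V$ as a
  differential graded algebra. It has finite-dimensional cohomology, so
  it is the minimal model of a simply connected finite complex $B$, and
  $B_\Q$ is a retract of $X_\Q$. The rationalization is the homotopy
  colimit of the localizations away from $D$, and $X$ and $B$ are
  finite. Hence for a suitable integer $D$ the retraction comes from a
  map
  \[ X[1/D] \longrightarrow B[1/D] \]
  with a section up to homotopy. Let $F$ be its homotopy fiber. It is
  simply connected and of finite type over $\Z[1/D]$, and $\pi_*(F)
  \otimes \Q$ is the annihilator of $V'$. By Lemma \ref{lem:cat}, $F$
  has finite category. As its rational homotopy is finite-dimensional,
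  so is its rational cohomology \cite[Proposition 32.4]{fht}. After
  enlarging $D$ we can therefore choose a rational equivalence $F_0 \to
  F$ from a simply connected finite complex.

  We claim that $F_0 \to F$ is a $p$-local equivalence for almost all
  $p$. Let $t$ bound the dimensions of $X$, $B$ and $F_0$. For almost
  all $p$ the map is an isomorphism on $H_j(-;\F_p)$ for $j \leq 2t+1$.
  Take such a $p$ that does not divide $D$, and suppose that $j > t$ is
  minimal with $H_j(F;\F_p) \neq 0$. Then $j > 2t+1$. In the Serre
  spectral sequence, $E_{0,j}$ can only be hit from the groups
  $E_{a,j-a+1}$ with $2 \leq a \leq t$. These vanish because $t < j-a+1
  < j$. So $H_j(X;\F_p) \neq 0$, which is absurd, and the claim
  follows.

  McGibbon and Wilkerson \cite{mw} show that, for almost all $p$, the
  loop space of a simply connected finite complex with
  finite-dimensional rational homotopy is $p$-locally a finite product
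  of odd spheres and of loop spaces of odd spheres. Thus for almost all
  $p$,
  \[ \Omega F_{(p)} \simeq \prod_i S^{2a_i-1}_{(p)} \times \prod_j
     \Omega S^{2b_j+1}_{(p)}. \]
  Excluding finitely many more primes, we may assume that
  $\pi_n(X)_{(p)}$ is torsion-free and that $z$ is not divisible by $p$
  in this group. Then $z$ lies in the direct summand $\pi_n(F)_{(p)}$.
  As $n$ is odd, the only factors above that contribute to the
  torsion-free group $\pi_{n-1}(\Omega F_{(p)})$ are copies of $\Omega
  S^n_{(p)}$. For the projection to one of them, the composite
  \[ \Omega S^n_{(p)} \xrightarrow{\ \Omega z\ } \Omega F_{(p)}
     \longrightarrow \Omega S^n_{(p)} \]
  is multiplication by a unit $\lambda$ on $H^{n-1}(-;\Z_{(p)})$. The
  cohomology of $\Omega S^n$ is a divided power algebra, so the
  composite is multiplication by $\lambda^j$ in degree $j(n-1)$. Hence
  it is an equivalence, and $\pi_*(S^n)_{(p)} \to \pi_*(F)_{(p)}$ is
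  injective. By Lemma \ref{lem:cat}, so is $\pi_*(F)_{(p)} \to
  \pi_*(X)_{(p)}$.
\end{proof}

\section{Self-maps with solvable kernels} \label{sec:solvable}

In this section we fix a prime $p$, and homology is taken with
coefficients in $\F_p$ unless we say otherwise.

\subsection{Hopf algebras of finite depth}
All Hopf algebras are connected, cocommutative and of finite type over
$\F_p$. Such a Hopf algebra $\Gamma$ is free over each of its sub Hopf
algebras \cite{mm}. A sub Hopf algebra $\Theta$ is \emph{normal} if it
is stable under the adjoint action. In this case the Poincar\'e series
satisfy $P_\Gamma = P_\Theta \cdot P_{\Gamma\hq\Theta}$. One says that
$\Gamma$ has \emph{finite depth} if $\Ext_\Gamma^*(\F_p,\Gamma) \neq
0$, that it is \emph{Gorenstein} if this vector space is
one-dimensional, and that it is \emph{elliptic} if it is finitely
generated and nilpotent. We use the following results; see \cite[\S
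4]{jm} for a summary.
\begin{itemize}
\item[(H1)] If $X$ is a simply connected finite complex, then
  $H_*(\Omega X)$ has finite depth \cite{fhlt}.
\item[(H2)] A Hopf algebra of finite depth is elliptic if and only if
  it has polynomial growth. An elliptic Hopf algebra is left Noetherian
  and Gorenstein, and it is a finitely generated free module over a
  central polynomial subalgebra on finitely many generators
  \cite[Theorems B and C]{fhtell}.
\item[(H3)] If $Z$ is a simply connected finite complex and
  $H_*(\Omega Z)$ is Gorenstein, then $H^*(Z)$ satisfies Poincar\'e
  duality \cite{fhtgor}.
\end{itemize}

A normal sub Hopf algebra $\Theta$ of a Hopf algebra $\Gamma$ of finite
depth again has finite depth. Indeed, as a graded $\Theta$-module
$\Gamma$ is a product of shifted copies of $\Theta$. So if
$\Ext^*_\Theta(\F_p,\Theta)$ vanishes, then so does the $E_2$-term of
the spectral sequence
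\[ \Ext^*_{\Gamma\hq\Theta}(\F_p,\Ext^*_\Theta(\F_p,\Gamma))
   \Rightarrow \Ext^*_\Gamma(\F_p,\Gamma). \]

The following closure properties are in the spirit of \cite{fhtell}. We
deduce them from (H2).

\begin{lem} \label{lem:hopf}
  Let $\Gamma$ be a Hopf algebra of finite depth. Then $\Gamma$ is
  elliptic in each of the following cases.
  \begin{enumerate}
  \item $\Gamma$ is the union of a chain $\Theta_1 \subseteq \Theta_2
    \subseteq \ldots$ of elliptic sub Hopf algebras.
  \item $\Gamma$ has an elliptic normal sub Hopf algebra $\Theta$ such
    that $\Gamma\hq\Theta$ is commutative.
  \end{enumerate}
\end{lem}
\begin{proof}
  Let $\Theta$ be elliptic, with a central polynomial subalgebra as in
  (H2) on generators of degrees $e_1,\ldots,e_d$. Let $\bar\Theta$ be
  the finite-dimensional quotient by these generators and let $b$ be
  its top degree. The elements of degree $b$ give nonzero classes in
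  $\mathrm{Hom}_{\bar\Theta}(\F_p,\bar\Theta)$. By Rees' lemma this
  group is $\Ext^d_\Theta(\F_p,\Theta)$, up to a shift of the internal
  degree by $-\sum e_i$. As $\Theta$ is Gorenstein,
  $\Ext^*_\Theta(\F_p,\Theta)$ is thus concentrated in cohomological
  degree $d$ and internal degree $a = b - \sum e_i$. Since
  \[ P_\Theta(t) = P_{\bar\Theta}(t) \big/ \textstyle\prod_i
     (1-t^{e_i}), \]
  the number $d$ is the order of the pole of $P_\Theta$ at $t=1$, and
  $a$ is its degree as a rational function.

  For (1), suppose that $\Gamma$ is not elliptic. Then we may assume
  that the chain is strictly increasing. Let $d_j$ and $a_j$ be the
  numbers attached to $\Theta_j$. The quotient
  $P_{\Theta_{j+1}}/P_{\Theta_j}$ is a non-constant power series with
  non-negative integer coefficients. Hence $d_{j+1} \geq d_j$. If
  equality holds, then the quotient is a polynomial and $a_{j+1} >
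  a_j$. So $d_j$ or $a_j$ tends to infinity. By freeness,
  $\Ext^*_{\Theta_j}(\F_p,\Gamma)$ lives in cohomological degree $d_j$
  and in internal degrees at least $a_j$. In any fixed bidegree it
  therefore vanishes for large $j$. This group is dual to
  $\Tor_*^{\Theta_j}(\Gamma^\vee,\F_p)$, where $\Gamma^\vee$ is the
  graded dual. We get
  \[ \Tor_*^\Gamma(\Gamma^\vee,\F_p) = \colim_j
     \Tor_*^{\Theta_j}(\Gamma^\vee,\F_p) = 0, \]
  and this contradicts the assumption that $\Gamma$ has finite depth.

  For (2), put $Q = \Gamma\hq\Theta$ and let $Q_j$ be the sub Hopf
  algebra generated by the elements of degree at most $j$. It is
  commutative and finitely generated, so it has polynomial growth. The
  Hopf kernel $\Theta_j$ of $\Gamma \to Q \hq Q_j$ is normal and has
  Poincar\'e series $P_\Theta \cdot P_{Q_j}$. By (H2) it is elliptic.
  The union of the $\Theta_j$ is $\Gamma$, so (1) applies.
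\end{proof}

\subsection{The non-invertible part of a self-map}

\begin{defn}
  A pointed map $g \colon X \to Y$ has \emph{solvable kernels} if there
  is a number $d$ such that for every connected finite pointed complex
  $W$ the kernel of $g_* \colon [W,\Omega X] \to [W,\Omega Y]$ is
  solvable of derived length at most $d$.
\end{defn}

Such maps are closed under composition, and the bounds add up.

We call an algebraic integer \emph{prime to $p$} if its norm is. This
property is invariant under Galois conjugation, and a product of
algebraic integers has it if and only if all factors have it. Let $U$
be a finite-dimensional $\Q$-vector space with an endomorphism whose
eigenvalues are algebraic integers. Collecting generalized eigenspaces
gives a natural decomposition
\begin{equation} \label{eq:split}
  U = U' \oplus U''
\end{equation}
where all eigenvalues on $U'$ are prime to $p$ and no eigenvalue on
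$U''$ is. We have $U'' \neq 0$ if and only if $p$ divides the
determinant.

Let $h$ be a self-map of a simply connected finite complex $X$. Then
$h_*$ preserves a lattice in $\pi_j(X) \otimes \Q$, so \eqref{eq:split}
applies. We denote the second summand by $\pi_j''$.

\begin{prop} \label{prop:finite}
  Let $X$ be a simply connected finite complex and let $h \colon X \to
  X$ be a map with solvable kernels that is not an isomorphism on
  $H_*(X;\F_p)$. Then $\bigoplus_j \pi_j''$ is nonzero and
  finite-dimensional.
\end{prop}

We isolate the non-invertible part of $h$ by a $p$-adic Fitting
decomposition, a technique that goes back to Wilkerson \cite{wilk}.
Write
\[ \pi_j(\widehat X) = \pi_j(X) \otimes \Z_p = U_j \oplus N_j, \]
where $h_*$ is bijective on $U_j$ and topologically nilpotent on $N_j$.
Note that $N_j$ is infinite if and only if $\pi_j'' \neq 0$. Let $T$ be
the mapping telescope of $h$ and $q \colon X \to T$ the inclusion of
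its first stage. Let $Z$ be the homotopy fiber of $\widehat q \colon
\widehat X \to \widehat T$.

The space $\widehat T$ is also the completion of the telescope of
$\widehat h$, and the homotopy groups of that telescope are $U_j \oplus
\colim(N_j,h_*)$. The second summand is uniquely $p$-divisible, because
$h_*$ is nilpotent on the kernel and on the cokernel of multiplication
by $p$ on $N_j$. Therefore $\pi_j(\widehat T) = U_j$ and $\widehat q_*$
is the projection. So $Z$ is simply connected and
\begin{equation} \label{eq:piZ}
  \pi_j(Z) = N_j.
\end{equation}

\begin{lem} \label{lem:elliptic}
  If $h$ has solvable kernels, then the Hopf algebra $H_*(\Omega Z)$ is
  elliptic.
\end{lem}
\begin{proof}
  Put $H = H_*(\Omega X) = H_*(\Omega \widehat X)$. We have
  $H_*(\Omega\widehat T) = H_*(\Omega T) = \colim(H,h_*)$, and $H$
  surjects onto this colimit because it is of finite type. So
  $H^*(\Omega\widehat X)$ is free over $H^*(\Omega\widehat T)$. In the
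  principal fibration $\Omega Z \to \Omega\widehat X \to \Omega\widehat
  T$ the fiber is connected, so the fundamental group of the base acts
  trivially on its homology and the Eilenberg--Moore spectral sequence
  converges \cite{dwyer}. It collapses and identifies $\Gamma =
  H_*(\Omega Z)$ with the Hopf kernel of $H \to H_*(\Omega\widehat T)$.
  Thus $\Gamma$ is normal in $H$, and it has finite depth by (H1).

  \smallskip
  We first construct an elliptic sub Hopf algebra $R \subseteq H$. For
  a connected finite complex $W$ let $A_k^i(W)$ be the $i$th derived
  subgroup of the kernel of $h_*^k$ on $[W,\Omega X]$. This is a normal
  subgroup of $[W,\Omega X]$ which is natural in $W$. It is trivial for
  $i = kd$, where $d$ is the bound for $h$. Let $R_k^i \subseteq H$ be
  the union of the subcoalgebras $x_*H_*(W)$, taken over all $W$ and
  all $x \in A_k^i(W)$.

  Given $x \in A_k^i(W)$ and $y \in [W',\Omega X]$, we view both as
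  elements of $[W \times W',\Omega X]$ and observe the following.
  \begin{itemize}
  \item If $y \in A_k^i(W')$, then $xy \in A_k^i(W \times W')$, and its
    image in homology is the product of the images of $x$ and $y$. So
    the union is directed and $R_k^i$ is a sub Hopf algebra.
  \item For arbitrary $y$ we have $yxy^{-1} \in A_k^i(W \times W')$.
    This map induces the adjoint action in homology, so $R_k^i$ is
    normal in $H$. In particular it has finite depth.
  \item If $y \in A_k^i(W')$, then $xy = u \cdot yx$ with $u \in
    A_k^{i+1}(W \times W')$. So $R_k^i \hq R_k^{i+1}$ is commutative.
  \end{itemize}
  As $R_k^{kd} = \F_p$, Lemma \ref{lem:hopf}(2) and a descending
  induction on $i$ show that $R_k^0$ is elliptic. The increasing union
  $R = \bigcup_k R_k^0$ is normal in $H$, so it is elliptic by Lemma
  \ref{lem:hopf}(1).

  \smallskip
  Let $P$ be the universal cover of $\Omega Z$ and let $\Theta
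  \subseteq \Gamma$ be the image of $H_*(P)$. We claim that $\Theta
  \subseteq R$. Let $S$ be the homotopy fiber of $P \to P_\Q$. As $P$
  is simply connected and $p$-local, $S$ is connected, its reduced
  integral homology is $p$-power torsion, and $S \to P$ is an
  isomorphism on mod $p$ homology. For a simply connected space $Y$ the
  homotopy groups of the fiber of $Y \to \widehat Y$ are uniquely
  $p$-divisible. The reduced cohomology of $\Sigma S$ with such
  coefficients vanishes, so
  \[ [S,\Omega Y] \longrightarrow [S,\Omega\widehat Y] \]
  is bijective by obstruction theory. For $Y = X$ this shows that $S
  \to P \to \Omega Z \to \Omega\widehat X$ comes from a map $x \colon S
  \to \Omega X$. For $Y = T$ it shows that $\Omega q \circ x$ is
  null-homotopic. If $W \subseteq S$ is a connected finite subcomplex,
  then $[W,\Omega T] = \colim([W,\Omega X],h_*)$. Hence $x|_W \in
  A_k^0(W)$ for some $k$. Every homology class of $S$ is carried by
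  such a $W$, and the claim follows.

  The conjugation map $\Omega Z \times P \to \Omega Z$ and the
  commutator map $\Omega Z \times \Omega Z \to \Omega Z$ are trivial on
  fundamental groups, so they lift to $P$. As above, $\Theta$ is
  therefore a normal sub Hopf algebra of $\Gamma$ with commutative
  quotient. It has finite depth, and it has polynomial growth because
  it is contained in $R$. So $\Theta$ is elliptic, and Lemma
  \ref{lem:hopf}(2) shows that $\Gamma$ is elliptic as well.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:finite}]
  We first show that there are only finitely many odd $j$ with
  $\pi''_j \neq 0$. Let $j_1 < \ldots < j_t$ be such degrees. By
  \eqref{eq:piZ} we can choose elements $z_i \in \pi_{j_i}(Z)$ of
  infinite order. Multiplying the maps $\Omega z_i$ gives
  \[ \prod_{i=1}^t \Omega S^{j_i} \longrightarrow \Omega Z
     \longrightarrow \Omega\widehat X. \]
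  We have $H^*(\Omega\widehat X;\Z_p) = H^*(\Omega X;\Z_p)$. After
  inverting $p$ this is dual to $H_*(\Omega X;\Q_p)$, which is the
  enveloping algebra of $\pi_*(\Omega X) \otimes \Q_p$ \cite{mm}. The
  induced map from $H_*(\prod_i \Omega S^{j_i};\Q_p)$ to this algebra
  sends the monomial basis to the ordered monomials in the adjoints of
  the $z_i$. These adjoints have even degree, so the map is injective
  by the Poincar\'e--Birkhoff--Witt theorem. Hence the image of
  $H^r(\Omega Z;\Z_p)$ in the free module $H^r(\prod_i \Omega
  S^{j_i};\Z_p)$ has full rank. As $H^r(\Omega Z;\Z_p)/p$ embeds into
  $H^r(\Omega Z;\F_p)$, we obtain
  \[ \dim H_r(\Omega Z) \geq \dim H_r\Big(\prod_{i=1}^t \Omega
     S^{j_i}\Big) \quad \text{ for all } r. \]
  On the right we have a polynomial algebra on $t$ generators, while
  the left-hand side grows polynomially by Lemma \ref{lem:elliptic}. So
  $t$ is bounded.

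  The map $h_*$ is an endomorphism of the rational homotopy Lie algebra
  $\pi_*(\Omega X) \otimes \Q$, and eigenvalues multiply under the
  bracket. So the $\pi''_j$, placed in degree $j-1$, form an ideal $I$.
  We have just seen that the even part of $I$ is finite-dimensional.
  The $i$th derived algebra of $I$ lives in degrees at least $2^i$. For
  large $i$ it is thus concentrated in odd degrees, and hence abelian.
  So $I$ is solvable. Solvable ideals in the rational homotopy Lie
  algebra of a simply connected finite complex are finite-dimensional
  \cite{fhjlt}. This proves that $\bigoplus_j \pi''_j$ is
  finite-dimensional.

  \smallskip
  Now suppose that all $\pi''_j$ vanish. Then every $N_j$ is a finite
  $p$-group and $h_*$ is bijective on $\pi_j(X)_{(p)}/N_j$. This
  quotient is therefore $\pi_j(T_{(p)})$, and $Z$ is also the homotopy
  fiber of $q_{(p)} \colon X_{(p)} \to T_{(p)}$. The space $T_{(p)}$ is
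  of finite type over $\Z_{(p)}$ and has no homology above the
  dimension of $X$, so it is the localization of a finite complex. The
  map from this finite complex to the telescope $T_{(p)}$ factors
  through some stage $X_{(p)}$. Hence the inclusion of that stage has a
  section up to homotopy. The inclusions of any two stages differ by a
  self-equivalence of the telescope, so $q_{(p)}$ has a section, too.
  By Lemma \ref{lem:cat}, $Z$ has finite category.

  Consider the spectral sequence
  \[ E^2_{s,*} = \Tor_s^{H_*(\Omega Z)}(\F_p,\F_p) \Rightarrow H_*(Z). \]
  Each column is finite-dimensional because $H_*(\Omega Z)$ is
  Noetherian, and $E^\infty_{s,*} = 0$ for $s > \cat(Z)$ by a theorem
  of Ginsburg \cite{ginsburg}. So $H_*(Z)$ is finite-dimensional. The
  reduced integral homology groups of $Z$ are finite $p$-groups, so $Z$
  is equivalent to a finite complex. It is not contractible, since $h$
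  is not a mod $p$ homology isomorphism. By Lemma \ref{lem:elliptic}
  and (H3), $H^*(Z)$ satisfies Poincar\'e duality in some dimension $m
  \geq 2$. Thus $H_{m+1}(Z) = 0$ and $H_{m-1}(Z) \cong H^1(Z) = 0$. By
  the universal coefficient theorem the finite $p$-groups $H_m(Z;\Z)$
  and $H_{m-1}(Z;\Z)$ vanish. But then $H_m(Z) = 0$, which is a
  contradiction.
\end{proof}

\section{Components of mapping spaces} \label{sec:components}

\begin{thm} \label{thm:main}
  Let $K$ be a connected finite complex and let $X$ be a simply
  connected finite complex. For a map $f \colon K \to X$ the following
  are equivalent.
  \begin{enumerate}
  \item The map $f$ is cyclic.
  \item $\Map(K,X;f) \simeq \Map(K,X;0)$.
  \item $\Map(K,X;f) \simeq \Map(L,X;0)$ for some connected finite
    complex $L$.
  \end{enumerate}
  Moreover, for every homotopy equivalence $\phi \colon \Map(L,X;0) \to
  \Map(K,X;f)$ the composite $e \phi c \colon X \to X$ is a homotopy
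  equivalence.
\end{thm}

We record two consequences before we turn to the proof.

\begin{cor} \label{cor:euler}
  Let $K$ and $X$ be as in Theorem \ref{thm:main}.
  \begin{enumerate}
  \item All components of $\Map(K,X)$ have the same homotopy type if
    and only if every map $K \to X$ is cyclic.
  \item If $\Map(K,X;f) \simeq \Map(K,X;0)$, then $\chi(X) \cdot f^* =
    0$ on reduced cohomology with arbitrary coefficients.
  \end{enumerate}
\end{cor}
\begin{proof}
  The first claim is immediate. In the second, $f$ factors through
  $\omega \colon \aut(X) \to X$, and $\chi(X) \cdot \omega^* = 0$ on
  reduced cohomology \cite{cg}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
We single out two properties of $e\phi c$ and show that they force a
self-map to be an equivalence.

\begin{defn}
  A map $g \colon X \to Y$ of simply connected finite complexes is
  \emph{admissible} if it has solvable kernels and if
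  \begin{equation} \label{eq:G}
    G_n(Y) \subseteq g_*G_n(X) + E_n(Y) \quad \text{ for all odd } n
    \geq 3.
  \end{equation}
\end{defn}

As $E_n$ is a natural subgroup, a composite of admissible maps is
admissible.

\begin{lem} \label{lem:admissible}
  Let $K$ and $L$ be connected finite complexes, let $X$ and $Y$ be
  simply connected finite complexes, and let
  \[ \phi \colon M = \Map(L,X;0) \longrightarrow N = \Map(K,Y;f) \]
  be a homotopy equivalence. Then $g = e\phi c \colon X \to Y$ is
  admissible.
\end{lem}
\begin{proof}
  We may assume that $K$ has a single $0$-cell and that $f$ is the
  image under $\phi$ of the constant map at the basepoint of $X$. We
  base $N$ at $f$ and $Y$ at $e(f)$.

  Let $W$ be a connected finite complex. On $[W,\Omega -]$ the map $c$
  is injective and $\phi$ is bijective. So the kernel of $g_*$ embeds
  into the kernel of $e_*$, which is a quotient of
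  $[W,\Omega\Map_*(K,Y)]$, with loops based at $f$. Restriction to the
  skeleta of $K$ gives a tower of fibrations
  \[ \Map_*(K^{(j)},Y) \longrightarrow \Map_*(K^{(j-1)},Y), \qquad 1
     \leq j \leq \dim K, \]
  that ends in a point. The fiber $F_j$ over the restriction of $f$ is
  non-empty, so it is equivalent to a product of copies of $\Omega^jY$.
  Hence $[W,\Omega F_j]$ is abelian. By the exact sequences of the
  tower, $[W,\Omega\Map_*(K,Y)]$ is solvable of derived length at most
  $\dim K$. Thus $g$ has solvable kernels.

  Let $y \in G_n(Y)$ and lift it to a map $S^n \to \aut(Y)$. As
  $\aut(Y)$ acts on $N$, we obtain a map $S^n \times N \to N$, and
  hence an element $y' \in G_n(N)$ with $e_*y' = y$. Then
  $\phi_*^{-1}y'$ lies in $G_n(M)$. By Proposition \ref{prop:null} we
  can write $\phi_*^{-1}y' = c_*x + u$ with $x \in G_n(X)$ and $u \in
  E_n(M)$. So
  \[ y = g_*x + (e\phi)_*u \in g_*G_n(X) + E_n(Y). \qedhere \]
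\end{proof}

\begin{prop} \label{prop:criterion}
  Every admissible self-map $h$ of a simply connected finite complex
  $X$ is a homotopy equivalence.
\end{prop}
\begin{proof}
  Suppose not. Then there is a prime $p$ such that $h$ is not a mod $p$
  homology isomorphism. By Proposition \ref{prop:finite}, the
  corresponding space $\bigoplus_j \pi''_j$ is nonzero and
  finite-dimensional. Let $n$ be its top degree.

  Let $A$ be the minimal model of $X$ and let $\eta \colon A \to A$
  represent $h$. On the indecomposables $\eta$ is dual to $h_*$, so the
  eigenvalues of $\eta$ on $A$ are products of eigenvalues of $h_*$.
  They are algebraic integers, and \eqref{eq:split} gives a
  decomposition $A = A' \oplus A''$ that is preserved by the
  differential. Eigenvalues multiply under the product, so $A'$ is a
  subalgebra and $A''$ is an ideal. The projection to the
  indecomposables respects the decomposition. We can therefore write $A
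  = \Lambda(V' \oplus V'')$ with $V' \subseteq A'$ and $V'' \subseteq
  A''$. Then $\Lambda V' \subseteq A'$ and $V'' \cdot A \subseteq A''$.
  Since $A = \Lambda V' \oplus V'' \cdot A$, both inclusions are
  equalities. The annihilator of $V'$ in $\pi_j(X) \otimes \Q$ is
  $\pi''_j$. So the assumptions of Proposition \ref{prop:detect} are
  satisfied, and $n$ is odd.

  By Lemma \ref{lem:E}, $\Pi = \pi_n(X)/E_n(X)$ is a finitely generated
  free abelian group on which $h_*$ acts. Let $G \subseteq \Pi$ be the
  image of $G_n(X)$ and put $U = G \otimes \Q$. By \eqref{eq:G} we have
  $G \subseteq h_*G$. Comparing dimensions, we see that $h_*$ maps $U$
  bijectively onto itself. The inverse of this automorphism maps the
  lattice $G$ into itself. Hence the eigenvalues of $h_*$ on $U$ are
  algebraic integers whose inverses are algebraic integers. In
  particular they are prime to $p$.

  On the other hand, Proposition \ref{prop:detect} says that the
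  $h_*$-equivariant map $\pi''_n \to \Pi \otimes \Q$ is injective and
  has its image in $U$. But $\pi''_n$ is nonzero and no eigenvalue on
  it is prime to $p$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
  By Lemma \ref{lem:cyclic}, (1) implies (2), and (2) is a special case
  of (3). Let $\phi$ be an equivalence as in (3). By Lemma
  \ref{lem:admissible} and Proposition \ref{prop:criterion}, $h = e
  \phi c$ is a homotopy equivalence. Then $\phi c h^{-1}$ is a section
  of $e$ up to homotopy, so $f$ is cyclic by Lemma \ref{lem:cyclic}.
\end{proof}

\begin{rem}
  The last assertion of Theorem \ref{thm:main} has no rational
  analogue, and this is why the elements $w_p$ are needed. For $X = S^3
  \times S^5$ the space $\Map(S^2,X;0)$ is rationally equivalent to $X
  \times S^1 \times S^3$. If $\phi$ exchanges the two $3$-spheres, then
  $e\phi c$ is zero on $\pi_3$.
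\end{rem}

\subsection{Recovering the target}
An equivalence between two mapping spaces need not take the null
component to the null component. Lemma \ref{lem:admissible} does not
require this.

\begin{thm} \label{thm:target}
  Let $K$ and $L$ be connected finite complexes and let $X$ and $Y$ be
  simply connected finite complexes. If $\Map(K,X) \simeq \Map(L,Y)$,
  then $X \simeq Y$.
\end{thm}
\begin{proof}
  The null component of either space is equivalent to some component of
  the other. By Lemma \ref{lem:admissible} we get admissible maps $g
  \colon X \to Y$ and $g' \colon Y \to X$. The composites $g'g$ and
  $gg'$ are equivalences by Proposition \ref{prop:criterion}, and hence
  so is $g$.
\end{proof}

\subsection{Tori and non-orientable manifolds}
For tori the Gottlieb groups of the target give a simple criterion.

\begin{cor}
  Let $X$ be a simply connected finite complex with $G_k(X) = 0$ for
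  all $k \leq n$. If $f \colon T^n \to X$ is not null-homotopic, then
  $\Map(T^n,X;f) \not\simeq \Map(T^n,X;0)$.
\end{cor}
\begin{proof}
  We have to show that cyclic maps $T^n \to X$ are null-homotopic. For
  every non-empty subset $I \subseteq \{1,\ldots,n\}$ there is a
  collapse map $T^n \to T^I \to S^{|I|}$, and the sum of their
  suspensions is an equivalence $\Sigma T^n \simeq \bigvee_I
  S^{|I|+1}$. So every map from $T^n$ to the loop space $\aut(X)$ is
  homotopic to a pointwise product of maps that factor through spheres
  of dimension at most $n$. By assumption each factor can be deformed
  into the submonoid of pointed self-maps. Then so can the product, and
  its composite with $\omega$ is null-homotopic.
\end{proof}

For a closed connected non-orientable smooth manifold $M$ of dimension
$m$, the space $\Map(M,S^m)$ has exactly two components. Sutherland
observed that they are homotopy equivalent if the essential map lifts
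to $\aut(S^m)$; see \cite{suth} and \cite[\S 2.1.3]{smith}. By Theorem
\ref{thm:main} his condition is also necessary.

\begin{cor}
  The two components of $\Map(M,S^m)$ are homotopy equivalent if and
  only if the essential map $M \to S^m$ lifts along $\omega \colon
  \aut(S^m) \to S^m$. \qed
\end{cor}

\subsection{Infinite targets}
Both theorems need some finiteness assumption on the target.

\begin{ex}
  Let $\ell \colon S^2 \to S^2_\Q$ be the rationalization, so that
  $\Map(S^2,S^2_\Q;\ell) \simeq K(\Q,3)$. Let $W$ be the product of
  countably many copies of $S^2_\Q \times K(\Q,3)$. Then
  $\Map(S^2,W;0)$ is a product of countably many copies of
  \[ \Map(S^2,S^2_\Q;0) \times K(\Q,3) \times K(\Q,1). \]
  For $X = S^2_\Q \times W$ and $f = (\ell,*)$, both $\Map(S^2,X;f)$
  and $\Map(S^2,X;0)$ are therefore equivalent to $\Map(S^2,W;0)$. But
  $f$ is not cyclic, because its Whitehead square is nonzero.
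\end{ex}

\begin{ex}
  Let $X = \prod_{j \geq 0} K(\Z,4j+2)$ and $Y = \prod_{j \geq 1}
  K(\Z,4j)$. Every component of $\Map(S^2,X)$ and of $\Map(S^2,Y)$ is
  equivalent to $\prod_{j \geq 1} K(\Z,2j)$. After multiplying $X$ and
  $Y$ by $K(\Z,2)$, both mapping spaces have a countably infinite set
  of components, and all of these are equivalent. So the mapping spaces
  are equivalent, whereas the targets have different homotopy groups.
\end{ex}

\begin{thebibliography}{99}

\bibitem{bk} A.~K. Bousfield and D.~M. Kan, \emph{Homotopy limits,
    completions and localizations}, Lecture Notes in Math. 304,
  Springer, 1972.

\bibitem{cg} A.~Casson and D.~H. Gottlieb, \emph{Fibrations with
    compact fibres}, Amer. J. Math. 99 (1977), 159--189.

\bibitem{dwyer} W.~G. Dwyer, \emph{Strong convergence of the
    Eilenberg--Moore spectral sequence}, Topology 13 (1974), 255--265.

\bibitem{fh} Y.~F\'elix and S.~Halperin, \emph{Rational L.-S. category
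    and its applications}, Trans. Amer. Math. Soc. 273 (1982), 1--38.

\bibitem{fhjlt} Y.~F\'elix, S.~Halperin, C.~Jacobsson, C.~L\"ofwall and
  J.-C. Thomas, \emph{The radical of the homotopy Lie algebra}, Amer.
  J. Math. 110 (1988), 301--322.

\bibitem{fhlt} Y.~F\'elix, S.~Halperin, J.-M. Lemaire and J.-C. Thomas,
  \emph{Mod $p$ loop space homology}, Invent. Math. 95 (1989),
  247--262.

\bibitem{fhtgor} Y.~F\'elix, S.~Halperin and J.-C. Thomas,
  \emph{Gorenstein spaces}, Adv. Math. 71 (1988), 92--112.

\bibitem{fhtell} Y.~F\'elix, S.~Halperin and J.-C. Thomas,
  \emph{Elliptic Hopf algebras}, J. London Math. Soc. (2) 43 (1991),
  545--555.

\bibitem{fht} Y.~F\'elix, S.~Halperin and J.-C. Thomas, \emph{Rational
    homotopy theory}, Grad. Texts in Math. 205, Springer, 2001.

\bibitem{ginsburg} M.~Ginsburg, \emph{On the Lusternik--Schnirelmann
    category}, Ann. of Math. (2) 77 (1963), 538--551.

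\bibitem{gottlieb} D.~H. Gottlieb, \emph{Evaluation subgroups of
    homotopy groups}, Amer. J. Math. 91 (1969), 729--756.

\bibitem{hansen1} V.~L. Hansen, \emph{On the space of maps of a closed
    surface into the $2$-sphere}, Math. Scand. 35 (1974), 149--158.

\bibitem{hansen2} V.~L. Hansen, \emph{On spaces of maps of
    $n$-manifolds into the $n$-sphere}, Trans. Amer. Math. Soc. 265
  (1981), 273--281.

\bibitem{hklrz} A.~Hedenlund, S.~Klanderman, A.~Lindenstrauss,
  B.~Richter and F.~Zou, \emph{Loday constructions on twisted products
    and on tori}, arXiv preprint, 2020.

\bibitem{hilton} P.~J. Hilton, \emph{On the homotopy groups of the
    union of spheres}, J. London Math. Soc. 30 (1955), 154--172.

\bibitem{jm} J.~D.~S. Jones and J.~McCleary, \emph{String homology, and
    closed geodesics on manifolds which are elliptic spaces},
  arXiv:1409.8643.

\bibitem{lang} G.~E. Lang, \emph{Localizations and evaluation
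    subgroups}, Proc. Amer. Math. Soc. 50 (1975), 489--494.

\bibitem{ls} G.~Lupton and S.~B. Smith, \emph{Criteria for components
    of a function space to be homotopy equivalent}, Math. Proc.
  Cambridge Philos. Soc. 145 (2008), 95--106; arXiv:math/0609650.

\bibitem{ls2} G.~Lupton and S.~B. Smith, \emph{Gottlieb groups of
    function spaces}, arXiv:1302.1826.

\bibitem{mw} C.~A. McGibbon and C.~W. Wilkerson, \emph{Loop spaces of
    finite complexes at large primes}, Proc. Amer. Math. Soc. 96
  (1986), 698--702.

\bibitem{mm} J.~W. Milnor and J.~C. Moore, \emph{On the structure of
    Hopf algebras}, Ann. of Math. (2) 81 (1965), 211--264.

\bibitem{moller} J.~M. M{\o}ller, \emph{On spaces of maps between
    complex projective spaces}, Proc. Amer. Math. Soc. 91 (1984),
  471--476.

\bibitem{smith} S.~B. Smith, \emph{The homotopy theory of function
    spaces: a survey}, Contemp. Math. 519, Amer. Math. Soc., 2010,
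  3--39; arXiv:1009.0804.

\bibitem{suth} W.~A. Sutherland, \emph{Path-components of function
    spaces}, Quart. J. Math. Oxford (2) 34 (1983), 223--233.

\bibitem{toda} H.~Toda, \emph{Composition methods in homotopy groups of
    spheres}, Ann. of Math. Studies 49, Princeton University Press,
  1962.

\bibitem{var} K.~Varadarajan, \emph{Generalised Gottlieb groups}, J.
  Indian Math. Soc. 33 (1969), 141--164.

\bibitem{wh} G.~W. Whitehead, \emph{On products in homotopy groups},
  Ann. of Math. (2) 47 (1946), 460--475.

\bibitem{wilk} C.~Wilkerson, \emph{Genus and cancellation}, Topology 14
  (1975), 29--36.

\end{thebibliography}
\end{document}
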